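\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\Cov}{\operatorname{Cov}}
\newcommand{\sgn}{\operatorname{sgn}}

\title{Cycle gains and global stability of equilibria\\ in chemical reaction networks}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study chemical reaction networks whose reactions, once species with proportional stoichiometry are grouped together, form a graph with arbitrary coefficients, possibly with chains of binding reactions attached. The rates are only assumed to be monotone. A condition on the gains and lengths of the cycles of the graph is shown to be necessary and sufficient for local stability under all kinetics. The same condition characterises global stability when the graph has at most one negative cycle, and when all negative cycles have gain close to $-1$. With two negative cycles it can fail to exclude periodic orbits. The results contain the global stability theorem of Donnell and Banaji, and apply to networks which are not nonexpansive in any norm. The global results are proved by showing that all invariant measures are carried by equilibria.
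\end{abstract}

\section{Introduction}

The rate functions of a chemical reaction network (CRN) are seldom known. It is usually safe to assume that a reaction stops when a reactant runs out and speeds up when a reactant is added, and one may ask which networks converge to equilibrium for every kinetics of this kind. Donnell and Banaji \cite{DB} treated networks whose stoichiometric matrix factorises as $\Lambda\Theta$, where $\Lambda$ groups the species and $\Theta$ is, up to scaling, the incidence matrix of a directed graph. Under further conditions giving strong connectedness, boundedness and persistence, they proved that each nontrivial stoichiometry class has a positive, globally asymptotically stable equilibrium.

Their theorem and the related results in \cite{ADS10,BM} were unified and extended by Duvall, Ali Al-Radhawi, Jatkar and Sontag \cite{DAJS}. There $\Theta$ may be, up to scaling, any $(0,\pm1)$-matrix with at most two nonzero entries in each column, or in each row. All of these networks are nonexpansive in a norm which does not depend on the kinetics. The piecewise linear Lyapunov functions of \cite{AA,BG} also lead to such norms \cite{AAS}. Outside this setting, compound matrices have been used to exclude oscillation in particular networks \cite{AnAS}.

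Here $\Theta$ may be any real matrix with at most two nonzero entries in each column, and it may be enlarged by chains of reactions with three or more entries. Each of these two extensions gives networks with no nonexpansive norm. The results are as follows.

\begin{enumerate}
\item Local stability for all kinetics is equivalent to an explicit condition on the cycles of the graph of $\Theta$.
\item Global stability for all kinetics is equivalent to the same condition if there is at most one negative cycle, or if all negative cycles have gain close to $-1$. Connectedness and persistence are not assumed.
\item The equivalence of local and global stability is false in general.
\end{enumerate}

The bound in the cycle condition is the secant bound of \cite{TO,Th}. Its nonlinear versions in \cite{So,AS} concern one-way cycles of elements with a single input, and \cite{Ar} treats diagonal stability on cactus graphs. Our cycles lie in a general graph, and each rate may depend in any monotone way on both ends of its edge. For $(0,\pm1)$-matrices with at most two nonzero entries in each column, semistability of the Jacobian was proved in \cite{ABP}. Two ideas in the global proof come from other areas: the entropy inequalities of Kruzhkov and of Crandall and Majda \cite{Kr,CM}, and the recursive construction of Lyapunov functions for tridiagonal systems by Fiedler and Gedeon \cite{FG}.

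\section{Statement of the results}

A {\bf network} is an $n\times m$ matrix $\Gamma$ with no zero column, in which each column (reaction) is labelled reversible or irreversible. Species $i$ is on the left of reaction $j$ if $\Gamma_{ij}<0$, and on the right if $\Gamma_{ij}>0$. The {\bf reactants} of a reaction are the species on its left and, if it is reversible, those on its right. We study
\begin{equation}\label{main}
\dot x=\Gamma v(x),\qquad x\in\R^n_{\ge0},
\end{equation}
where $v$ is {\bf admissible}, meaning that it satisfies the kinetic assumptions of \cite{DB}, recalled in Appendix~\ref{appkin}. The {\bf stoichiometry classes} $(x+\im\Gamma)\cap\R^n_{\ge0}$ are forward invariant. A class is {\bf nontrivial} if it contains a positive point, that is, a point of $\R^n_{>0}$.

Let $\Gamma=\Lambda\Theta$, where $\Lambda$ is an $n\times r$ matrix with exactly one nonzero entry in each row and no zero column. The columns of $\Lambda$ divide the species into $r$ groups, which we call {\bf nodes}. Reaction $j$ {\bf involves} node $a$ if $\Theta_{aj}\ne0$. A {\bf core} is a network in which each reaction involves one or two nodes.

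To attach a {\bf chain} at a core node $b_0$ is to add new reactions $j_1,\dots,j_l$ and new nodes $b_1,\dots,b_{l-1}$, where $j_i$ involves $b_{i-1}$ and, if $i<l$, also $b_i$. In addition, each $j_i$ may involve any number of new {\bf private} nodes, involved in no other reaction, and $j_1$ involves at least one. The nonzero coefficients are arbitrary. A typical chain is
\[
B_0+L_1\rightleftharpoons B_1,\qquad B_1+L_2\rightleftharpoons B_2,\qquad\dots,\qquad B_{l-1}+L_l\rightleftharpoons B_l .
\]

The multigraph $G$ has the core nodes as vertices. It has an edge for each core reaction involving two nodes, reactions with proportional columns being counted once. A cycle of length $k\ge2$, with nodes $a_0,\dots,a_k=a_0$ and edges $j_0,\dots,j_{k-1}$, has {\bf gain}
\[
g=\prod_{i=0}^{k-1}\left(-\frac{\Theta_{a_{i+1}j_i}}{\Theta_{a_ij_i}}\right).
\]
Reversing the orientation replaces $g$ by $1/g$. A cycle is positive or negative according to the sign of $g$. Cycles are counted without regard to orientation or starting point.

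We use the following conditions.
\begin{enumerate}
\item[B1.] $\Gamma=\Lambda\Theta$ as above, and the network is a core with zero or more chains attached.
\item[B2.] The stoichiometry classes are bounded.
\item[B3.] There is $c\in\ker\Gamma$ with $c_j>0$ for each irreversible reaction $j$.
\item[B4.] Each positive cycle of $G$ has gain $1$. Each negative cycle of length $k\ge3$ has
\[
\cos^k(\pi/k)\le|g|\le\sec^k(\pi/k).
\]
\item[B5.] (i) $G$ has at most one negative cycle, or (ii) each negative cycle has $\bigl|\log|g|\bigr|\le(10r)^{-3}$.
\end{enumerate}

{\bf Remark on conditions B2 and B3.} B2 implies that each reaction has species on both sides. B3 is necessary for the existence of a positive equilibrium $e$, as we may take $c=v(e)$. It holds trivially for reversible networks.

{\bf Remark on condition B4.} Negative cycles of length $2$ are unrestricted. For $k=3$ and $k=4$ the upper bounds are $8$ and $4$, and the gain $-2$ is allowed for $k\le7$.

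{\bf Remark on condition B5.} Case (ii) includes all the $(0,\pm1)$-matrices $\Theta$ with at most two nonzero entries in each column that are treated in \cite{DAJS}.

\medskip
The first result is local. An equilibrium is {\bf linearly stable} if all eigenvalues of the Jacobian, restricted to $\im\Gamma$, have negative real part.

\begin{theorem}\label{local}
Suppose that a network satisfies B1, B2 and B3. The following are equivalent.
\begin{enumerate}
\item[(a)] B4 holds.
\item[(b)] For every admissible $v$, each nontrivial stoichiometry class contains exactly one equilibrium, and this equilibrium is positive and linearly stable.
\end{enumerate}
\end{theorem}

The main result is global.

\begin{theorem}\label{global}
Suppose that a network satisfies B1, B2 and B5. The following are equivalent.
\begin{enumerate}
\item[(a)] B3 and B4 hold.
\item[(b)] For every admissible $v$, each nontrivial stoichiometry class contains exactly one equilibrium, and this equilibrium is positive and globally asymptotically stable relative to the whole class.
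\end{enumerate}
\end{theorem}

This contains \cite[Theorem 2.2]{DB}. Condition A3 of that paper gives B1 with no chains, together with a positive vector $y$ such that $y^T\Theta=0$. Hence every cycle has gain $1$, and B4 and B5 hold. Its condition A5 says that each column of $\Lambda$ has a positive entry. So $\Lambda\Theta\xi\ge0$ implies $\Theta\xi\ge0$ and then $\Theta\xi=0$, which gives B2. Its condition A6 excludes boundary equilibria in nontrivial classes, so B3 follows from Brouwer's theorem. The connectedness condition A4 is not needed.

In view of Theorem~\ref{local}, one would like to delete B5 from Theorem~\ref{global}. This is not possible.

\begin{theorem}\label{counter}
There is a reversible network with integer coefficients which satisfies B1--B4 and has a nonconstant positive periodic solution for some admissible $v$. It has no chains, and $G$ has exactly two cycles, both negative and one of gain $-1$.
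\end{theorem}

\section{Examples}

We first recall a test for nonexpansivity, of the kind used in \cite{BG,Du}. For $\Gamma_{ij}\neq0$, let $\Pi_{ij}y=y-(y_i/\Gamma_{ij})\Gamma_j$, where $\Gamma_j$ is the $j$th column of $\Gamma$. By Lemma~\ref{realise} below, $\Pi_{ij}$ is a limit of matrices $e^{tJ}$, with $t>0$ and $J$ the Jacobian of an admissible system at a positive equilibrium. So if all admissible systems are nonexpansive in some norm on $\im\Gamma$, then all products of the $\Pi_{ij}$ have norm at most $1$ there.

\subsection{Example 1}

Three molecules compete for $X$, and one of the complexes binds a ligand:
\[
X+E_i\rightleftharpoons C_i\quad(i=1,2,3),\qquad C_1+L\rightleftharpoons D .
\]
The core has nodes $\{X\}$, $\{E_2,C_2\}$ and $\{E_3,C_3\}$. Reactions 1 and 4 form a chain, with $b_1=\{C_1\}$ and private nodes $\{E_1\}$ and $\{L,D\}$. There are no cycles, so Theorem~\ref{global} gives global stability for all admissible kinetics.

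The matrix $\Gamma$ is injective, and we write $y=\Gamma\xi$. Applied in turn, the maps $\Pi_{C_1,1}$, $\Pi_{X,2}$, $\Pi_{E_1,1}$ and $\Pi_{X,3}$ make the substitutions
\[
\xi_1\leftarrow\xi_4,\qquad \xi_2\leftarrow-\xi_1-\xi_3,\qquad \xi_1\leftarrow0,\qquad \xi_3\leftarrow-\xi_1-\xi_2 .
\]
Their product fixes $\xi_4$ and adds it to $\xi_3$, so its powers are unbounded. Thus the network has no nonexpansive norm.

\subsection{Example 2}

Consider the enzymatic futile cycle of \cite[Example 3]{DB}, with its substrate also sequestered in two steps:
\begin{gather*}
S_1+E\rightleftharpoons ES_1\to S_2+E,\qquad S_2+F\rightleftharpoons FS_2\to S_1+F,\\
S_1+L_1\rightleftharpoons B_1,\qquad B_1+L_2\rightleftharpoons B_2 .
\end{gather*}
The core is a cycle of gain $1$ on the nodes $\{S_1\}$, $\{E,ES_1\}$, $\{S_2\}$, $\{F,FS_2\}$, and the last two reactions form a chain. B3 holds with $c=(1,1,1,1,0,0)^T$. So Theorem~\ref{global} applies, and there is no need to examine siphons.

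\subsection{Example 3}

For $p>0$, consider
\[
A^*+B\rightleftharpoons A+B^*,\qquad B^*+C\rightleftharpoons B+C^*,\qquad C^*+pA^*\rightleftharpoons C+pA .
\]
The nodes $\{A,A^*\}$, $\{B,B^*\}$, $\{C,C^*\}$ form a triangle of gain $-p$. By Theorem~\ref{global}, the network is globally stable for all admissible kinetics if and only if $1/8\le p\le8$. Products of three maps $\Pi_{ij}$ taken around the triangle have eigenvalue $-p$ in one direction and $-1/p$ in the other. So there is no nonexpansive norm unless $p=1$.

\section{Proofs of the results}

\subsection{Summary of the proofs}

An unstable or imaginary eigenvalue of the Jacobian singles out a cycle of $G$ and contradicts B4. The absence of positive eigenvalues makes the boundary of each nontrivial class repelling, and degree theory then gives a unique nondegenerate equilibrium. This proves Theorem~\ref{local}.

For Theorem~\ref{global} we take an invariant measure and test the equation of each node against the indicator functions of its quantiles. Each edge and each chain contributes a nonnegative loss, which can only be made up by the negative cycles. Under B4 and B5 they cannot make it up. So all losses vanish, and the measure is carried by the equilibrium. Theorem~\ref{counter} is proved in Appendix~\ref{appcounter}.

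\subsection{Basics on nodes and cycles}\label{basics}

Assume B1 and B2. On the class of a positive point $x^0$, write $x=x^0+\Lambda z$ with $z\in\im\Theta$, so that $\dot z=\Theta v$. The set of $z\in\R^r$ for which $x^0+\Lambda z$ is positive is a product of open intervals. On this set, $v_j$ depends only on the nodes involved in $j$, and
\begin{equation}\label{sign}
\Theta_{aj}\frac{\partial v_j}{\partial z_a}\le0,\quad\text{with strict inequality if $a$ contains a reactant of $j$.}
\end{equation}
We may scale the rows and columns of $\Theta$ by nonzero constants, compensating in $\Lambda$, $z$ and $v$. This preserves \eqref{sign} and all gains.

We scale each chain so that $j_i$ has entry $-1$ at $b_{i-1}$, and entry $1$ at $b_i$ and at its private nodes. If $z=\Theta\xi$ and $\xi_i$ denotes the component of $\xi$ for $j_i$, then $z_{b_i}=\xi_i-\xi_{i+1}$ for $1\le i<l$, and $z_p=\xi_i$ for each private node $p$ of $j_i$. Since $j_1$ has a private node, $\xi_1,\dots,\xi_l$ are linear functions of $z$, and
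\begin{equation}\label{chain}
\dot\xi_i=v_{j_i}=f_i(z_{b_{i-1}},z_{b_i},\xi_i),
\end{equation}
with the second argument absent when $i=l$. It also follows that vectors in $\ker\Gamma=\ker\Theta$ vanish on chain reactions. So under B3 these reactions are reversible, and $f_i$ is strictly increasing in its first argument and strictly decreasing in its second.

The first lemma is the usual geometric form of the secant bound; compare \cite{So}.

\begin{lemma}\label{secant}
Let $g<0$. Let $h_0,\dots,h_k$ be nonzero vectors in a real inner product space, with $h_k=h_0/g$ and $\langle h_i,h_{i+1}\rangle\ge\|h_{i+1}\|^2$ for $0\le i<k$. Then $k\ge3$ and $|g|\ge\sec^k(\pi/k)$. Equality holds only if all $k$ inequalities are equalities.
\end{lemma}

\begin{proof}
The angles $\theta_i$ between $h_i$ and $h_{i+1}$ are acute and have sum at least $\pi$, so $k\ge3$. Also $\|h_{i+1}\|\le\|h_i\|\cos\theta_i$. Since $\log\cos$ is concave and decreasing on $[0,\pi/2)$, we get $1/|g|\le\prod_i\cos\theta_i\le\cos^k(\pi/k)$.
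\end{proof}

The function $t^{-1}\log\sec t$ is strictly increasing on $(0,\pi/2)$, so $\sec^k(\pi/k)$ is strictly decreasing for $k\ge3$.

\begin{lemma}\label{back}
On any oriented negative cycle, some $j_i$ has a reactant in $a_{i+1}$.
\end{lemma}

\begin{proof}
Otherwise, for each $i$, all species of $a_{i+1}$ are on the right of $j_i$. The corresponding columns of $\Lambda$ then have constant sign, and by scaling the nodes we may take them to be nonnegative. So $\Theta_{a_{i+1}j_i}>0$. By B2, $j_i$ has a species on its left, and this species lies in $a_i$. So $\Theta_{a_ij_i}<0$, and the gain is positive.
\end{proof}

\subsection{The spectrum of the Jacobian}

Let $\cV$ be the set of $m\times n$ matrices $V$ with $\Gamma_{ij}V_{ji}\le0$, and with $V_{ji}=0$ whenever $\Gamma_{ij}=0$. Let $\cV_+$ consist of those $V\in\cV$ with $V_{ji}\ne0$ whenever $i$ is a reactant of $j$. Then $Dv(x)\in\cV_+$ at each positive $x$.

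\begin{lemma}\label{spectrum}
Assume B1, B2 and B4. If $V\in\cV$, then $\Gamma V$ has no eigenvalue with positive real part. If $V\in\cV_+$, it also has no nonzero imaginary eigenvalue.
\end{lemma}

\begin{proof}
Let $\lambda\ne0$ be an eigenvalue with $\re\lambda\ge0$. It is also an eigenvalue of $V\Gamma$, with eigenvector $\xi$ say. Put $z=\Theta\xi$ and $W=V\Lambda$, so that $\lambda\xi=Wz$ and $\Theta_{aj}W_{ja}\le0$. Let $\cK=\{s+t\lambda:s,t\ge0\}$, and note that $y\mapsto\lambda/y$ preserves $\cK\setminus\{0\}$.

On a chain we have $\lambda\xi_i=\alpha_iz_{b_{i-1}}-\beta_iz_{b_i}-\gamma_i\xi_i$, with $\alpha_i,\beta_i,\gamma_i\ge0$ and no $\beta$ term when $i=l$. Downward induction on $i$ gives $\lambda\xi_i=y_iz_{b_{i-1}}$ with $y_i\in\cK$. Indeed $y_l=\alpha_l\lambda/(\lambda+\gamma_l)$, and for $i<l$,
\[
z_{b_i}=\frac{\lambda\xi_i}{\lambda+y_{i+1}},\qquad
y_i=\frac{\alpha_i\lambda}{\lambda+\gamma_i+\beta_i\lambda/(\lambda+y_{i+1})}.
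\]
In particular $z$ cannot vanish on the whole core. The equation $\lambda z=\Theta Wz$ now gives, at each core node $a$,
\[
d_az_a=\sum_j\Theta_{aj}(Wz)_j,\qquad d_a\in\lambda+\cK,
\]
where $j$ runs over the core reactions involving two nodes.

This linear system is singular, so its transpose has a nonzero solution $\zeta$. At each $a$ with $\zeta_a\ne0$, the transposed equation reads
\[
d_a=\sum_j\rho_{aj}(w_{aj}-1),\qquad
\rho_{aj}=-\Theta_{aj}W_{ja}\ge0,\qquad
w_{aj}=-\frac{\Theta_{bj}\zeta_b}{\Theta_{aj}\zeta_a},
\]
where $j$ runs over the core reactions joining $a$ to another node $b$. If some $j$ has $\rho_{aj}>0$ and $\re w_{aj}>1$, choose it, and call $a$ {\em strict}. Otherwise, since $\re d_a\ge\re\lambda\ge0$, we have $\re\lambda=0$ and $\re w_{aj}=1$ whenever $\rho_{aj}>0$. In that case choose $j$ with $\rho_{aj}>0$ and $w_{aj}\ne1$, which is possible because $d_a\ne0$. In both cases $|w_{aj}|>1$, and so $\zeta_b\ne0$.

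Following the chosen reactions, we reach a closed walk with distinct nodes and with ratios $w_0,\dots,w_{k-1}$. Its gain is $g=\prod_iw_i$, so $|g|>1$. The walk is therefore a cycle of $G$, and $g<0$ by B4. Apply Lemma~\ref{secant} to $h_0=1$ and $h_{i+1}=h_i/w_i$ in $\mathbb C=\R^2$. By B4 equality holds, so $\re w_i=1$ for all $i$. Hence no node of the cycle is strict, and $\re\lambda=0$.

Finally, $w_{a_{i+1}j_i}=1/w_i$ has real part $|w_i|^{-2}<1$. Since $a_{i+1}$ is not strict, $\rho_{a_{i+1}j_i}=0$ for all $i$. By Lemma~\ref{back}, $V\notin\cV_+$.
\end{proof}

\subsection{The boundary is repelling}

The next lemma is in the spirit of the results on siphons in \cite{ADS07,DG,SF}.

\begin{lemma}\label{boundary}
Assume B1--B4. Let $x$ lie in a nontrivial class, and suppose that $\Sigma=\{i:x_i=0\}$ is not empty. Then $\dot x_i>0$ for some $i\in\Sigma$. Consequently $x$ is neither an equilibrium nor an $\omega$-limit point.
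\end{lemma}

\begin{proof}
For $i\in\Sigma$ each term $\Gamma_{ij}v_j(x)$ is nonnegative. Suppose that all these terms vanish. By K2 and K3, a reaction with a species of $\Sigma$ on its right then has one on its left, and the converse holds for reversible reactions.

Choose $\xi$ such that $x+\Gamma\xi$ is positive. By B3 we may take $\xi_j>0$ for all irreversible $j$. The vector $y=\Gamma\xi$ has $y_i>0$ for $i\in\Sigma$. For each reaction $j$ which contains a species of $\Sigma$ and has $\xi_j\ne0$, there is $i\in\Sigma$ with $\Gamma_{ij}\xi_j<0$. Choose one such $i$ and put $V_{ji}=\xi_j/y_i$. Set all other entries of $V$ to zero. Then $V\in\cV$, the columns of $\Gamma V$ outside $\Sigma$ vanish, and $(\Gamma Vy)_i=y_i$ for $i\in\Sigma$. So $1$ is an eigenvalue of $\Gamma V$, contrary to Lemma~\ref{spectrum}.

An $\omega$-limit point lies on a complete orbit in $\R^n_{\ge0}$, so $x_i=0$ implies $\dot x_i=0$ at such a point. The last claim follows.
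\end{proof}

\subsection{Local asymptotic stability of equilibria}

\begin{lemma}\label{realise}
Assume B1--B3. Let $V\in\cV$ have $V_{ji}\ne0$ whenever $\Gamma_{ij}\ne0$. Then there is an admissible $v$ for which $e=(1,\dots,1)^T$ is an equilibrium and $Dv(e)$ is a positive multiple of $V$. If B4 fails, then $v$ can be chosen so that the Jacobian at $e$ has an eigenvalue with positive real part.
\end{lemma}

\begin{proof}
Take $c$ as in B3 and $M>\max_j|c_j|$. For reversible and irreversible reactions respectively, put
\[
v_j=(M+c_j)\prod_{\rm left}|x_i|^{p_{ij}}-M\prod_{\rm right}|x_i|^{p_{ij}},\qquad
v_j=c_j\prod_{\rm left}|x_i|^{p_{ij}}\prod_{\rm right}\exp\bigl(p_{ij}(1-x_i)\bigr).
\]
Then $v(e)=c$. For any $t>0$ we can choose positive $p_{ij}$ so that $Dv(e)=tV$. When $t$ is large they all exceed $1$, and $v$ is admissible.

If B4 fails, some oriented cycle has $g>1$, or has $k\ge3$ and $g<-\sec^k(\pi/k)$. Choose $V\in\cV$ with $\Theta_{a_ij_i}(V\Lambda)_{j_ia_i}=-1$ along this cycle and with all other entries of $V\Lambda$ zero. The eigenvalues of $\Theta V\Lambda$ include the roots of $(\lambda+1)^k=g$. One of these has positive real part, and it is also an eigenvalue of $\Gamma V$. Now perturb $V$ so that the first part applies.
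\end{proof}

\begin{proof}[Proof of Theorem~\ref{local}]
Lemma~\ref{realise} shows that (b) implies (a). Conversely, assume B4. Let $\cC$ be a nontrivial class, $x^0\in\cC$ a positive point, and $f=\Gamma v$. For $0\le t\le1$, the field $(1-t)f(x)+t(x^0-x)$ has no zero on the relative boundary of $\cC$. This is Lemma~\ref{boundary} when $t=0$. When $t>0$, its $i$th component is positive wherever $x_i=0$. So $f\colon\cC\to\im\Gamma$ has degree $\pm1$ at $0$. Hence $\cC$ contains a positive equilibrium, and $f(\cC)$ contains a neighbourhood of $0$ in $\im\Gamma$.

Let $q(V)$ be the determinant of $-\Gamma V$ on $\im\Gamma$. It is the sum of the principal minors of $-\Gamma V$ of order $\operatorname{rank}\Gamma$. By the Cauchy--Binet formula, it is a homogeneous polynomial in the variables $|V_{ji}|$, of degree at most one in each. Lemma~\ref{spectrum} gives $q\ge0$ on $\cV$. Setting to zero all variables outside a given monomial, we see that each coefficient of $q$ is nonnegative.

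Apply the first paragraph to the admissible kinetics
\[
v^0_j=\prod_{\rm left}x_i-\prod_{\rm right}x_i,
\]
with the second product omitted for irreversible reactions. By Sard's theorem, $q(Dv^0(x))\ne0$ at some positive $x$. The entry $(j,i)$ of $Dv^0(x)$ vanishes unless $i$ is a reactant of $j$. So $q$ has a monomial in these entries alone, and $q>0$ on all of $\cV_+$.

With Lemma~\ref{spectrum}, this shows that every positive equilibrium is linearly stable. If $x$ and $y$ are equilibria in $\cC$, then both are positive, and the average $V$ of $Dv$ over the segment joining them lies in $\cV_+$. Since $\Gamma V(x-y)=0$ and $q(V)>0$, we have $x=y$.
\end{proof}

\subsection{Invariant measures}

From now on assume B1--B4 and fix an admissible $v$. We merge reactions which define the same edge of $G$: if $\Theta_{j'}=t\Theta_j$, we drop $j'$ and replace $v_j$ by $v_j+tv_{j'}$. The inequalities \eqref{sign} persist, and each edge rate is strictly monotone in at least one of its two variables.

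Let $\pi$ be an invariant probability measure whose support $X$ is a compact set of positive points in one class. The set $X$ is invariant. We regard functions of the state as random variables. The derivative along orbits of any $C^1$ function has mean zero. In particular $\E[\dot z_a\mid z_a]=0$.

Let $\mathcal F_a$ be the distribution function of $z_a$ and $Q_a$ its quantile function. Take variables $\vartheta_a$, uniform on $(0,1)$ and independent of the state, and put
\[
U_a=(1-\vartheta_a)\mathcal F_a(z_a-)+\vartheta_a\mathcal F_a(z_a).
\]
Then $U_a$ is uniform, and $z_a=Q_a(U_a)$ almost surely. We call $U_a$ the {\bf rank} of $z_a$, and $1-U_a$ the rank of $-z_a$. Any bounded nondecreasing function of $z_a$ is almost surely a constant plus a nonnegative mixture of the indicators $\one\{U_a>u\}$.

For a core node $a$, a reaction $j$ involving it, and $0<u<1$, define
\[
P_{aj}(u)=\Cov\bigl(-\Theta_{aj}v_j,\,\one\{U_a>u\}\bigr).
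\]
This function is continuous, and is $O(u)$ as $u\to0$. Since $\E[\dot z_a\mid U_a]=0$, we have the {\bf balance equation}
\begin{equation}\label{balance}
\sum_jP_{aj}(u)=0 .
\end{equation}
The reactions in this sum are of three kinds: edges, core reactions involving only $a$, and first reactions of chains. We call the last two kinds {\bf loads}.

\subsection{The loss on an edge}

By \eqref{sign}, a nonzero multiple of the rate of an edge joining $a$ and $b$ can be written as $Y=F(Z,Z')$. Here $Z=\pm z_a$ and $Z'=\pm z_b$, and $F$ is nondecreasing in $Z$ and nonincreasing in $Z'$. Let $U,U'$ be the ranks of $Z,Z'$, and let $Q,Q'$ be their quantile functions. Put
\[
P(u)=\Cov(Y,\one\{U>u\}),\qquad P'(u)=\Cov(Y,\one\{U'>u\}),\qquad D=P-P' .
\]
We call $D$ the {\bf loss} on the edge. Different choices change it only by a positive factor and the substitution $u\mapsto1-u$.

\begin{lemma}\label{edge}
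\begin{enumerate}
\item[(i)] $D\ge0$.
\item[(ii)] If $D\equiv0$, then $\E[Y\dot Z]=\E[Y\dot Z']=0$.
\item[(iii)] If $\Pr(U>u\ge U')\ge3\eta>0$, then $2P(u)-P(u+\eta)-P(u-\eta)\le3D(u)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Put $\hat F(s,t)=F(Q(s),Q'(t))-\E Y$. Then
\begin{equation}\label{kruzhkov}
P(s)-P'(t)-(t-s)\hat F(s,t)=\E\Bigl[\bigl(\hat F(U,U')-\hat F(s,t)\bigr)\bigl(\one\{U>s\}-\one\{U'>t\}\bigr)\Bigr],
\end{equation}
and the integrand is nonnegative. Taking $s=t$ gives (i).

For (iii), put $\Omega=\hat F(u+\eta,u-\eta)-\hat F(u-\eta,u+\eta)$. The events $\{U>u\ge U'\}$ and $\{U'>u\ge U\}$ have the same probability. So the events $\{U>u+\eta,\ U'\le u-\eta\}$ and $\{U'>u+\eta,\ U\le u-\eta\}$ each have probability at least $\eta$. Taking $s=t=u$ in \eqref{kruzhkov} gives $D(u)\ge\eta\Omega$. Taking $s=u\pm\eta$ and $t=u$, and adding, gives
\[
P(u+\eta)+P(u-\eta)\ge2P'(u)-\eta\Omega\ge2P(u)-3D(u).
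\]

For (ii), we may assume by symmetry that $F$ is strictly increasing in $Z$. Take two points of $X$ with values $Z_1>Z_2$, choose $\kappa$ strictly between these values, and let $u=\Pr(Z\le\kappa)\in(0,1)$. Then $\{U>u\}=\{Z>\kappa\}$ almost surely, and
\[
0=D(u)=\E\Bigl[\bigl(Y-F(\kappa,Q'(u))\bigr)\bigl(\one\{U>u\}-\one\{U'>u\}\bigr)\Bigr].
\]
The integrand is nonnegative, and it is positive on $\{U>u\ge U'\}$. So $\{U'>u\}=\{Z>\kappa\}$ almost surely, and hence $Z_1'\ge Q'(u)\ge Z_2'$.

It follows that, on $X$, both $Z$ and $Z'$ are nondecreasing $1$-Lipschitz functions of $s=Z+Z'$, and that $Y$ is a continuous function of $s$. Extend these functions to an interval by linear interpolation. Along orbits in $X$, the quantity $Y\dot Z$ is the time derivative of the bounded function $\int^sY\,dZ$. Its time averages therefore tend to zero uniformly, and so its mean is zero. The same applies to $Y\dot Z'$.
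\end{proof}

\subsection{The loss in a load}

\begin{lemma}\label{load}
If $j$ is a load at $a$, then $P_{aj}\ge0$. If $j$ is the first reaction of a chain and $P_{aj}\equiv0$, then $v_j=0$ on $X$.
\end{lemma}

\begin{proof}
If $j$ involves only $a$, then $-\Theta_{aj}v_j$ is a nondecreasing function of $U_a$, and so $P_{aj}\ge0$.

Now consider a chain, in the form \eqref{chain}. For each $i$, choose a compact interval $I_i$ of permitted values of $z_{b_i}$ whose interior contains all values taken on $X$. Let $\sigma_i(\xi_i,\xi_{i+1})$ be the point $s\in I_{i-1}$ which minimises $|f_i(s,\xi_i-\xi_{i+1},\xi_i)|$. To define $\sigma_i$ on all of $\R^2$, we first project the second argument of $f_i$ onto $I_i$, and the third onto the convex hull of $\xi_i(X)$. The function $\sigma_i$ is continuous and nonincreasing in $\xi_{i+1}$, and $\sigma_l$ depends only on $\xi_l$. On $X$,
\begin{equation}\label{sigma}
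\sgn v_{j_i}=\sgn(z_{b_{i-1}}-\sigma_i).
\end{equation}

We show by downward induction on $i$ that
\begin{equation}\label{passive}
\E[v_{j_i}\psi(z_{b_{i-1}},\xi_i)]\ge\E[v_{j_i}\psi(\sigma_i,\xi_i)]\ge0
\end{equation}
for every continuous $\psi\colon\R^2\to\R$ which is nondecreasing in its first argument. The first inequality follows from \eqref{sigma}. For the second, put $\chi(\xi_i,\xi_{i+1})=\psi(\sigma_i,\xi_i)$. If $i=l$, then $v_{j_l}\chi$ is the time derivative of a function of $\xi_l$, so it has mean zero. If $i<l$, then $\chi$ is nonincreasing in $\xi_{i+1}$, and by mollification we may assume that it is smooth. Let $S(\xi_i,\xi_{i+1})=\int_0^{\xi_i}\chi(t,\xi_{i+1})\,dt$. Since $\E\dot S=0$,
\[
\E[v_{j_i}\chi]=\E[v_{j_{i+1}}\tilde\psi(z_{b_i},\xi_{i+1})],\qquad
\tilde\psi(s,\xi)=-(\partial_2S)(s+\xi,\xi).
\]
As $\partial_s\tilde\psi=-\partial_2\chi\ge0$, the induction hypothesis gives \eqref{passive}.

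The function $\Pr(U_a>u\mid z_a)$ is a bounded pointwise limit of continuous nondecreasing functions of $z_a$, and $\E v_{j_1}=0$. So \eqref{passive} with $i=1$ gives $P_{aj_1}\ge0$. If $P_{aj_1}\equiv0$, then $\E[v_{j_1}z_a]=0$. Taking $\psi(s,\xi)=s$ in \eqref{passive}, we get $\E[v_{j_1}(z_a-\sigma_1)]=0$. By \eqref{sigma} and continuity, $v_{j_1}=0$ on $X$.
\end{proof}

We say that $\pi$ is {\bf lossless} if $D\equiv0$ for every edge and $P_{aj}\equiv0$ for every load.

\begin{lemma}\label{lossless}
If $\pi$ is lossless, then $X$ consists of equilibria.
\end{lemma}

\begin{proof}
Let $a$ be a core node and $j$ a reaction involving it. We claim that $\E[v_j\dot z_a]=0$. For edges this is Lemma~\ref{edge}(ii), and for chains it follows from Lemma~\ref{load}. In the remaining case $v_j$ is a function of $z_a$, and $\E[\dot z_a\mid z_a]=0$. Hence $\E[\dot z_a^2]=\sum_j\Theta_{aj}\E[v_j\dot z_a]=0$, and the core coordinates are constant on each orbit in $X$.

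Consider a chain along such an orbit. Suppose that $z_{b_{i-1}}$ is constant and $v_{j_i}\equiv0$, as is true for $i=1$. Then $\xi_i$ is constant. If $i<l$, strict monotonicity of $f_i$ shows that $z_{b_i}$ is constant, and so $v_{j_{i+1}}=v_{j_i}-\dot z_{b_i}\equiv0$. By induction the whole chain is at rest.
\end{proof}

\subsection{Negative cycles with gain close to $-1$}

\begin{lemma}\label{near}
If B5(ii) holds, then $\pi$ is lossless.
\end{lemma}

\begin{proof}
Put $\varepsilon=(10r)^{-3}$. Scale $\Theta$ so that both entries of each edge in a spanning forest of $G$ are $\pm1$, and one entry of every other edge is $\pm1$. By B4 and B5(ii), the remaining edge entries have modulus in $[e^{-\varepsilon},e^{\varepsilon}]$.

We pass to the double cover of $G$. Its vertices are the pairs $\alpha=(a,\pm)$, and $U_\alpha$ denotes the rank of $\pm z_a$. Put $P_{(a,+)j}(u)=P_{aj}(u)$ and $P_{(a,-)j}(u)=P_{aj}(1-u)$. An edge $j$ joining $a$ and $b$ has two lifts. They join vertices of the same sign if $\Theta_{aj}\Theta_{bj}<0$, and vertices of opposite sign otherwise. For a lift $e$ with ends $\alpha$ over $a$ and $\beta$ over $b$, put
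\[
p_{\alpha e}=P_{\alpha j}/|\Theta_{aj}|,\qquad p_{\beta e}=P_{\beta j}/|\Theta_{bj}|,\qquad D_e=p_{\alpha e}+p_{\beta e}.
\]
Lemma~\ref{edge} applies with $Y=\pm v_j$, $U=U_\alpha$, $U'=U_\beta$, $P=p_{\alpha e}$ and $P'=-p_{\beta e}$, and equally with $\alpha$ and $\beta$ exchanged. Define the total loss
\[
\Phi=\sum_eD_e+\sum_\alpha\ \sum_{\text{loads }j}P_{\alpha j}.
\]
All its terms are nonnegative, and $\Phi(u)=\Phi(1-u)$. We must show that $\Phi\equiv0$.

Suppose not. Then $\Phi(u)/\sqrt u$ attains a positive maximum at some $u\le1/2$. Fix this $u$, put $\eta=u/(3r)$, and write $\Delta f=2f(u)-f(u+\eta)-f(u-\eta)$. Since $\sqrt{1+t}+\sqrt{1-t}\le2-t^2/4$ for $|t|\le1$,
\begin{equation}\label{concave}
\Delta\Phi\ge\frac{\Phi(u)}{36r^2}.
\end{equation}

Call an edge of the cover {\em mixing} if $\Pr(U_\alpha>u\ge U_\beta)\ge u/r$. This condition is symmetric in $\alpha$ and $\beta$. We claim that no path of non-mixing edges joins two vertices over the same node. A shortest such path would have at most $r$ edges. Its ends would have ranks $U$ and $1-U$, and summing along the path would give $\Pr(U>u\ge1-U)<u$. But this probability equals $u$.

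Thus each component of the non-mixing subgraph has at most $r$ vertices, and its cycles project to positive cycles of $G$, which have gain $1$. So there are weights $w_\alpha>0$ with $|\log w_\alpha|\le(r-1)\varepsilon$ such that the numbers $\tau_{\alpha e}=w_\alpha|\Theta_{aj}|$ agree at the two ends of each non-mixing edge. All the $w_\alpha$ and $\tau_{\alpha e}$ lie within $\delta=e^{r\varepsilon}-1$ of $1$.

Label the ends of each edge so that $\tau_{\alpha e}\le\tau_{\beta e}$. Summing the balance equations with weights $w_\alpha$ gives the identity of functions
\[
\Psi:=\sum_e\tau_{\beta e}D_e+\sum_\alpha\ \sum_{\text{loads }j}w_\alpha P_{\alpha j}
=\sum_{e\text{ mixing}}(\tau_{\beta e}-\tau_{\alpha e})\,p_{\alpha e}.
\]
By Lemma~\ref{edge}(iii), $\Delta\Psi\le6\delta\Phi(u)$. Also $|\Psi-\Phi|\le\delta\Phi$ pointwise, and $\Phi(u+\eta)+\Phi(u-\eta)\le2\Phi(u)$. Hence $\Delta\Phi\le10\delta\Phi(u)$. This contradicts \eqref{concave}, because $\delta<1/(360r^2)$.
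\end{proof}

\subsection{A single negative cycle}

\begin{lemma}\label{ring}
If B5(i) holds, then $\pi$ is lossless.
\end{lemma}

\begin{proof}
By Lemma~\ref{near}, we may assume that there is a negative cycle and that its gain is not $-1$. Orient it so that $g<-1$. Deleting its last edge leaves only cycles of gain $1$. So we can scale $\Theta$ so that $j_{k-1}$ has entries $-1$ at $a_{k-1}$ and $g$ at $a_0$, and every other edge has entries $-1$ and $1$. For $i<k-1$ we take the entry $-1$ of $j_i$ to be at $a_i$.

Put $Z_i=z_{a_i}$ and $Y_i=v_{j_i}-\E v_{j_i}$ for $0\le i<k$. Extend these sequences to all integers by
\[
Z_{i+k}=-Z_i,\qquad Y_{i+k}=Y_i/g .
\]
For every $i$ we then have $Y_i=F_i(Z_i,Z_{i+1})$, with $F_i$ nondecreasing in its first argument and nonincreasing in its second. Let $U_i$ be the rank of $Z_i$, and let $\langle\cdot,\cdot\rangle$ be the inner product of $L^2$.

Delete all edges of the negative cycle. The nodes $a_0,\dots,a_{k-1}$ then lie in distinct components $G_0,\dots,G_{k-1}$. Otherwise some path would join two of them and have no other node on the cycle. This path would form a second negative cycle with one of the two arcs. Summing \eqref{balance} over $G_i$ gives, for $0\le i<k$,
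\begin{equation}\label{component}
\langle Y_{i-1}-Y_i,\one\{U_i>u\}\rangle=\text{the sum of the losses of the edges and loads of }G_i .
\end{equation}
On any other component the same summation shows that all losses vanish.

Let $M_i$ be the closed convex cone of nondecreasing functions of $Z_i$ in $L^2$. By \eqref{component} and the relation $M_{i+k}=-M_i$, we have for every integer $i$
\begin{equation}\label{node}
\langle Y_{i-1}-Y_i,\phi\rangle\ge0\qquad(\phi\in M_i).
\end{equation}
Let $h_i$ be the point of $M_i$ nearest to $Y_i$, that is, its isotonic regression on $Z_i$. It is bounded, it has mean zero, and $h_{i+k}=h_i/g$. Let $T_i$ be the closed convex cone generated by $M_i-h_i$. It contains $M_i$ and $-h_i$, and
\begin{equation}\label{projection}
\langle Y_i-h_i,\psi\rangle\le0\quad(\psi\in T_i),\qquad\langle Y_i,h_i\rangle=\|h_i\|^2 .
\end{equation}

{\bf Step 1.} We show that
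\begin{equation}\label{iso}
\langle Y_i-h_i,\phi\rangle\le0\qquad(\phi\in M_{i+1}).
\end{equation}
It suffices to take $\phi=\one_B$, where $B=\{Z_{i+1}>\kappa\}$ or $B=\{Z_{i+1}\ge\kappa\}$, and $\kappa$ lies in the convex hull of the range of $Z_{i+1}$. Put $\gamma=F_i(Z_i,\kappa)\in M_i$. Let $A=\{\gamma>h_i\}$ in the first case, and $A=\{\gamma\ge h_i\}$ in the second.

For $t>0$ we have $\min\{\max\{\gamma,h_i\},h_i+t\}\in M_i$. Subtracting $h_i$, dividing by $t$ and letting $t\to0$ shows that $\one\{\gamma>h_i\}\in T_i$. Replacing $\gamma$ by $\gamma+t$ and letting $t\to0$ gives $\one\{\gamma\ge h_i\}\in T_i$. So $\one_A\in T_i$ in both cases.

On $B\setminus A$ we have $Y_i\le\gamma\le h_i$, and on $A\setminus B$ we have $Y_i\ge\gamma\ge h_i$. Therefore
\begin{equation}\label{AB}
\langle Y_i-h_i,\one_B\rangle\le\langle Y_i-h_i,\one_A\rangle\le0,
\end{equation}
which proves \eqref{iso}. If $F_i$ is strictly decreasing in its second argument, then on each of $B\setminus A$ and $A\setminus B$ one of the two inequalities is strict. In that case equality throughout \eqref{AB} forces $A=B$ almost surely, and hence $\one_B\in T_i$.

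{\bf Step 2.} We show that $h_0=0$. By \eqref{projection}, \eqref{node} and \eqref{iso},
\begin{equation}\label{string}
\|h_{i+1}\|^2=\langle Y_{i+1},h_{i+1}\rangle\le\langle Y_i,h_{i+1}\rangle\le\langle h_i,h_{i+1}\rangle .
\end{equation}
Suppose that $h_0\ne0$. Then no $h_i$ is zero, since otherwise all later ones would be zero. By Lemma~\ref{secant} and B4, we have $k\ge3$ and $|g|=\sec^k(\pi/k)$, and equality holds throughout \eqref{string} for all $i$.

By Lemma~\ref{back}, some $F_i$ is strictly decreasing in its second argument. Fix this $i$. Since $\langle Y_i-h_i,h_{i+1}\rangle=0$, equality holds in \eqref{AB} for $B=\{h_{i+1}>t\}$ and almost every $t$. The indicators of these sets lie in $T_i$, and so $h_{i+1}\in T_i$.

Now consider the functional $\phi\mapsto\langle h_{i-1}-Y_i,\phi\rangle$. It is nonnegative on $M_i$, by \eqref{node} and by \eqref{iso} for the index $i-1$. It vanishes at $h_i$, by equality in \eqref{string}. So it is nonnegative on $T_i$, and
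\[
\langle h_{i-1},h_{i+1}\rangle\ge\langle Y_i,h_{i+1}\rangle=\|h_{i+1}\|^2 .
\]
Thus the sequence $h_{i+1},\dots,h_{i+k-1},h_{i+k+1}$ satisfies the hypotheses of Lemma~\ref{secant} with $k-1$ in place of $k$. This gives $k-1\ge3$ and $|g|\ge\sec^{k-1}(\pi/(k-1))>\sec^k(\pi/k)$, a contradiction.

{\bf Step 3.} Put $P_i(u)=\langle Y_i,\one\{U_i>u\}\rangle$. Since $h_0=0$ and $\Pr(U_0>u\mid Z_0)\in M_0$, \eqref{projection} gives $P_0\le0$. By \eqref{component}, for $0\le i<k$ the difference $P_i-P_{i+1}$ is the loss on $j_i$ plus the losses in $G_{i+1}$. Here $G_k$ means $G_0$, with losses evaluated at $1-u$ and divided by $|g|$. In particular $P_i\ge P_{i+1}$, and this extends to all $i$ because $P_{i+k}(u)=P_i(1-u)/|g|$. But
\[
P_0-P_{2k}=(1-g^{-2})P_0\le0 .
\]
So all these differences vanish, and $\pi$ is lossless.
\end{proof}

\subsection{Global asymptotic stability of equilibria}

\begin{proof}[Proof of Theorem~\ref{global}]
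Suppose that (b) holds. A positive equilibrium for the kinetics $v^0$ gives B3, and Lemma~\ref{realise} then gives B4.

Suppose that (a) holds. By Theorem~\ref{local}, a nontrivial class $\cC$ has a unique equilibrium $e$, which is positive and locally asymptotically stable in $\cC$. Let $x\in\cC$. By B2 and Lemma~\ref{boundary}, its $\omega$-limit set is a nonempty compact invariant set of positive points. By the Krylov--Bogolyubov theorem, this set carries an invariant probability measure. The measure is lossless by Lemma~\ref{near} or Lemma~\ref{ring}, and so its support is $\{e\}$ by Lemma~\ref{lossless}. The orbit of $x$ therefore enters the basin of $e$, and converges to $e$.
\end{proof}

\section{Conclusions}

For networks with bounded classes which consist of a core with chains attached, the flux condition B3 and the cycle condition B4 decide local stability for all admissible kinetics. They also decide global stability under B5. This covers the networks of the global theorem in \cite{DB}, and many for which no nonexpansive norm exists.

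Some questions remain. Theorem~\ref{counter} shows that B4 does not decide global stability when there are several negative cycles, and we have not found the exact condition in that case. Theorem~\ref{global} shows that, for every graph, the negative gains may range over a neighbourhood of $-1$. The size $(10r)^{-3}$ obtained for this neighbourhood is unlikely to be optimal. A single cycle of length $r$ shows that it cannot be replaced by a bound of larger order than $1/r$. Finally, we have not treated the dual class of \cite{ADS10,DAJS}, in which $\Theta$ has at most two nonzero entries in each row.

\appendix

\section{Kinetic assumptions}\label{appkin}

Following \cite{BM,DB}, we call $v$ admissible if it is $C^1$ on a neighbourhood of $\R^n_{\ge0}$ and satisfies the following on $\R^n_{\ge0}$. Species $i$ is {\em present} if $x_i>0$.
\begin{enumerate}
\item[K1.] $\Gamma_{ij}\,\partial v_j/\partial x_i\le0$, and $\partial v_j/\partial x_i=0$ whenever $\Gamma_{ij}=0$.
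\item[K2.] Let $j$ be irreversible. If all species on its left are present, then $v_j>0$, and $\partial v_j/\partial x_i>0$ for each of these species. Otherwise $v_j=0$.
\item[K3.] Let $j$ be reversible. If all species on its left are present, then $\partial v_j/\partial x_i>0$ for each of these species. Otherwise $v_j\le0$, with strict inequality exactly when all species on its right are present. The same holds with left and right exchanged and $v_j$ replaced by $-v_j$.
\end{enumerate}
These conditions make $\R^n_{\ge0}$ forward invariant \cite[Lemma 10]{BM}.

\section{A periodic solution with two negative cycles}\label{appcounter}

We prove Theorem~\ref{counter}. A cycle of length $2$ with large gain acts as a nearly conservative oscillator, and a long cycle of gain $-1$ acts as a delay which supplies it with energy. The mechanism is related to the role of odd nonlinearities in the multipliers of Zames and Falb \cite{ZF}.

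{\bf The network.} Take nodes $a,b,s_1,\dots,s_N$, each consisting of two species with entries $1$ and $-1$ in $\Lambda$. We use the same letters for the node coordinates. Let $\varepsilon,\rho,\beta$ be positive, and let $\phi$ be a smooth function with $\phi'>0$. Put $s_0=a$, $y_0=\phi(a)$, and $y_i=\rho s_i/\varepsilon$ for $i\ge1$. The reactions are all reversible, and are as follows.
\[
\begin{array}{l|l}
\text{nonzero entries of the column of }\Theta&\text{rate}\\ \hline
-\varepsilon^2\text{ at }a,\quad 1\text{ at }b&e^a-1-\varepsilon\beta b\\
-1\text{ at }a,\quad-\varepsilon^2\text{ at }b&b+\varepsilon^2a\\
-1\text{ at }s_{i-1},\quad1\text{ at }s_i\quad(1\le i\le N)&\varepsilon(y_{i-1}-\varepsilon y_i)\\
-1\text{ at }s_N,\quad-1\text{ at }a&\varepsilon(y_N+\varepsilon a)
\end{array}
\]
The graph has a cycle of length $2$ and gain $-\varepsilon^{-4}$, a cycle of length $N+1$ and gain $-1$, and no other cycle. The total of the two species in each node is conserved. So B1--B4 hold. The rates satisfy \eqref{sign} strictly for all real values of the coordinates, and the equations are
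\begin{align*}
\dot a&=-b-\varepsilon(\phi(a)+y_N)+O(\varepsilon^2),\\
\dot b&=e^a-1-\varepsilon\beta b+O(\varepsilon^2),\\
\dot y_i&=\rho(y_{i-1}-y_i)+O(\varepsilon)\qquad(1\le i\le N).
\end{align*}
The right-hand sides are smooth in all variables and in $\varepsilon$. The function $H=e^a-a+b^2/2$ satisfies
\begin{equation}\label{energy}
\dot H=-\varepsilon\bigl[(e^a-1)(\phi(a)+y_N)+\beta b^2\bigr]+O(\varepsilon^2).
\end{equation}

{\bf Choice of $\phi$, $N$ and $\rho$.} At $\varepsilon=0$ the equations for $(a,b)$ conserve $H$. Let $(a(t),b(t))$ be the solution starting at $(1,0)$. It is periodic, with period $T$ say. By the symmetry $(t,b)\mapsto(-t,-b)$, the minimum of $a$ over a period is attained at $T/2$, and only there. Put $\psi(t)=e^{a(t)}-1$. Then $\psi(T/2)+\psi(T)>-1+(e-1)>0$. Consider
\[
\int_0^T\psi(t)\bigl[\phi(a(t))+\phi(a(t-T/2))\bigr]\,dt
=\int_0^T\phi(a(t))\bigl[\psi(t)+\psi(t+T/2)\bigr]\,dt .
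\]
This is negative if $\phi$ is smooth and nondecreasing, is negative at $\min a$, and vanishes to the right of a point sufficiently close to $\min a$. Adding a small positive multiple of $a$ to $\phi$ gives $\phi'>0$ and keeps the integral negative.

Let $\rho=2N/T$. At $\varepsilon=0$ the equations for $y=(y_1,\dots,y_N)$ have a unique $T$-periodic solution $y^*$. Its last component is the convolution of $\phi(a(t))$ with a gamma density of mean $T/2$ and variance $T^2/(4N)$. As $N\to\infty$ this converges uniformly to $\phi(a(t-T/2))$. We can therefore fix $N\ge2$ such that
\[
\beta_0:=-\int_0^T\psi\,\bigl(\phi(a)+y^*_N\bigr)\,dt\Big/\int_0^Tb^2\,dt>0 .
\]

{\bf The periodic orbit.} The section $b=0$ is transverse to the flow near $a=1$. For small $\varepsilon$, the solution starting at $(1,0,y)$ returns to it after a time close to $T$, at a point $(\tilde a,0,\tilde y)$. The map
\[
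(y,\beta,\varepsilon)\mapsto\Bigl(\tilde y-y,\ \varepsilon^{-1}\bigl(H(\tilde a,0)-H(1,0)\bigr)\Bigr)
\]
extends smoothly to $\varepsilon=0$. By \eqref{energy}, it vanishes at $(y^*(0),\beta_0,0)$. Its derivative there with respect to $(y,\beta)$ is block triangular. One diagonal block has the single eigenvalue $e^{-\rho T}-1$, and the other is $-\int_0^Tb^2\,dt$. By the implicit function theorem, the map has a zero with $\beta>0$ for each small $\varepsilon>0$. Since $H(\cdot,0)$ is strictly increasing near $1$, this zero gives a nonconstant periodic solution. Take $1/\varepsilon$ to be an integer, and multiply the first two columns of $\Theta$ by $\varepsilon^{-2}$, rescaling their rates accordingly. The coefficients are then integers.

{\bf Admissible kinetics.} Let the two species of a node with coordinate $z$ have concentrations $M\pm z$, where $M$ is so large that all concentrations exceed $1$ on the periodic orbit. Each reaction has one species from each of its two nodes on each side. Its rate $F$ can therefore be written as a function $F_l$ of the left species, with positive partial derivatives. It can also be written as a function $F_r$ of the right species, with negative partial derivatives.

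Let $\chi$ be smooth and nondecreasing, with $\chi(0)=0$, $\chi>0$ on $(0,\infty)$, and $\chi=1$ on $[1,\infty)$. Choose a constant $C$ with $C+F_l(0)/2>0$ and $C-F_r(0)/2>0$, and put
\[
v_j=\bigl(C+F_l/2\bigr)\prod_{\rm left}\chi(x_i)-\bigl(C-F_r/2\bigr)\prod_{\rm right}\chi(x_i).
\]
Both bracketed factors are positive on $\R^n_{\ge0}$, so K1 and K3 hold. On the periodic orbit $v_j=F$. The orbit is therefore a solution of \eqref{main} for this admissible kinetics. \qed

\end{document}
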